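\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\GC}{\mathfrak C}
\newcommand{\GP}{\mathfrak P}
\newcommand{\GF}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathsf{top}}}

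\begin{document}

\title[A short proof of the tail variational principle]{A short proof of the tail variational principle for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tail variational principle of Downarowicz and Zhang for actions of countable amenable groups. It rests on one construction of an invariant measure, which uses only the chain rule for Shannon entropy, compactness and Jensen's inequality. The characterizations of asymptotic $h$-expansiveness follow.
\end{abstract}

\maketitle

\section{Motivation}

The tail variational principle identifies the topological tail entropy of a system with the amount by which its entropy structure fails to converge uniformly. For countable amenable groups it was stated by Y.~Zhou \cite{Zhou}. T.~Downarowicz and G.~Zhang \cite{DZtail} found a gap in that paper and gave a complete proof, the only one known to us. It has two halves: a variational principle for one clopen partition conditioned on another, and the invariance of tail entropy under principal extensions. They are obtained from three substantial tools:
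\begin{itemize}
\item a topological Pinsker formula, proved in \cite{DZtail} with the help of the tilings from \cite{DHZ};
\item the variational principle for topological relative entropy \cite{DoZ,Yan};
\item a description of tail entropy through invariant measures on the Cartesian square of the system \cite{ZZC}.
\end{itemize}
The purpose of this note is to show that all three can be dispensed with. Both halves follow in a few lines from a single statement, Proposition~\ref{key}, which we prove from first principles.

\section{Introduction and statements of the main results}

Let $G$ be a countably infinite amenable group and let $\GF_G$ be the family of its nonempty finite subsets. We fix a \emph{F\o lner sequence} $(F_n)$ in $\GF_G$, so that $|F_n\triangle gF_n|/|F_n|\to0$ for all $g\in G$. A \emph{system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $X$. The Borel probability measures on $X$ form a compact metrizable space $\M(X)$ in the weak-star topology. The group acts on $\M(X)$ by homeomorphisms, via $(gm)(A)=m(g^{-1}A)$, and the set of fixed points is denoted by $\M(X,G)$. A \emph{factor map} $\pi:Y\to X$ is a continuous equivariant surjection between systems; $(Y,G)$ is then an \emph{extension} of $(X,G)$.

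Our subject is the following theorem \cite[Theorem 2.1]{DZtail}. The tail entropy $h^*(X,G)$ and the functions $\theta_k$ and $u_1$ are defined in Section~\ref{prel}.

\begin{theorem}\label{tail}
For every system $(X,G)$ of finite topological entropy, and every choice of its entropy structure,
$$
h^*(X,G)=\max_{\mu\in\M(X,G)}u_1(\mu)=\lim_{k\to\infty}\ \sup_{\mu\in\M(X,G)}\theta_k(\mu).
$$
\end{theorem}

For $G=\Z$ this is due to Downarowicz \cite{D2005}, with a second proof by D.~Burguet \cite{Burguet}. The invariance of $h^*$ under principal extensions of $\Z$-actions is due to F.~Ledrappier \cite{Led}.

We keep the division into two halves from \cite{DZtail}. In each half the task is to turn many orbits, which stay close together when seen through some continuous map, into an invariant measure with large conditional entropy. As in M.~Misiurewicz's proof of the variational principle \cite{Mi2}, we start from uniform measures $\sigma_n$ on separated sets; this is also the approach of \cite{Zhou}. Misiurewicz's decomposition into blocks is replaced by Shearer's inequality, as is customary for amenable groups (see \cite{MO,DFR}). The one departure is that we do not average the translates $g\sigma_n$ right away. We treat them as points of the space of measures and pass to the limit of their empirical distributions. The limit is an invariant random measure, that is, a quasifactor in the sense of Glasner \cite{Gl}. Almost every realization lives on a single fiber of the given map, so conditioning on that map does not lower its entropy. Averaging comes last, and by concavity it cannot lower conditional entropy.

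For a factor map, the resulting Proposition~\ref{key} is a form of the harder inequality in the relative variational principle, which originates in \cite{LW}. What makes it sufficient here is that it bounds the entropy conditioned on \emph{open covers} of the target, and that the map need not be equivariant.

Apart from textbook entropy theory, the proof of Theorem~\ref{tail} quotes only what is needed for its terms to make sense. This is the existence of the limits defining the entropies, and the existence of principal zero-dimensional extensions, through which entropy structures are defined.

\medskip
A system is \emph{asymptotically $h$-expansive} if $h^*(X,G)=0$. An extension is \emph{symbolic} if it is a subshift over a finite alphabet. It is \emph{quasi-symbolic} if it is a topological joining of such a subshift with a tiling system of \cite{DZmem}; about the latter we need to know only that it is zero-dimensional and has entropy zero. We also recover the main application of Theorem~\ref{tail}, namely \cite[Theorem 2.2]{DZtail}.

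\begin{theorem}\label{ahe}
For a system $(X,G)$, each of the following properties implies the others:
\begin{enumerate}
\item $h^*(X,G)=0$;
\item the entropy is finite and the entropy structure converges uniformly;
\item there is a principal quasi-symbolic extension;
\item there are quasi-symbolic extensions of arbitrarily small topological relative entropy.
\end{enumerate}
When $G$ is residually finite or has the comparison property, one may write ``symbolic'' for ``quasi-symbolic''.
\end{theorem}

Here the implication $(2)\Rightarrow(3)$ is the construction of extensions in \cite{DZmem}, and we quote it, as does \cite{DZtail}. The other implications are proved in Section~\ref{proofs}.

\section{Preliminaries on entropy}\label{prel}

The definitions and notation are those of \cite{DZtail}. We write $\GC^o_X$ for the finite open covers of $X$ and $\GP_X$ for its finite Borel partitions. A \emph{clopen partition} is a member of both families. The notation $\CW\succeq\CU$ means that $\CW$ refines $\CU$. For $F\in\GF_G$ we put $\CU^F=\bigvee_{g\in F}g^{-1}\CU$, and $\CU^\emptyset=\{X\}$. Note that $\CU^{Fg}=g^{-1}(\CU^F)$.

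\subsection{Topological notions}
Let $N(\CU,\CW)$ be the least $N$ such that each member of the cover $\CW$ lies in a union of at most $N$ members of the finite cover $\CU$, and let $H(\CU|\CW)=\log N(\CU,\CW)$. For $\CU,\CW\in\GC^o_X$ put
\begin{gather*}
h_G(\CU|\CW)=\lim_{n\to\infty}\frac1{|F_n|}H(\CU^{F_n}|\CW^{F_n}),\\
h_G(X|\CW)=\sup_{\CU\in\GC^o_X}h_G(\CU|\CW),\qquad
h^*(X,G)=\inf_{\CW\in\GC^o_X}h_G(X|\CW).
\end{gather*}
The limit exists by the Ornstein--Weiss lemma (see \cite[Lemma 5.2]{CZ}). The number $h^*(X,G)$ is the \emph{topological tail entropy}, which goes back to \cite{Mi1}, and $\htop(X,G)=h_G(X|\{X\})$ is the topological entropy.

Since $N(\CU,\CW)\le N(\CU,\CV)N(\CV,\CW)$, we have the triangle inequality
\begin{equation}\label{tri}
h_G(\CU|\CW)\le h_G(\CU|\CV)+h_G(\CV|\CW).
\end{equation}
Moreover, $h_G(\CU|\CW)=0$ whenever $\CW\succeq\CU$. Hence $h_G(\CU|\CW)$ can only increase when $\CU$ is refined, and only decrease when $\CW$ is refined. If $\pi:Y\to X$ is a factor map then, by surjectivity and equivariance,
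\begin{equation}\label{lift}
h_G(\pi^{-1}\CU|\pi^{-1}\CW)=h_G(\CU|\CW).
\end{equation}

One more notion appears in Theorem~\ref{ahe}. With $\CF$ denoting the partition of $Y$ into fibers of $\pi$, the \emph{topological relative entropy} of the extension is
$$
\bar h_G(Y|X)=\sup_{\CV\in\GC^o_Y}\bar h_G(\CV|X),\quad\text{where}\quad
\bar h_G(\CV|X)=\lim_{n\to\infty}\frac1{|F_n|}H(\CV^{F_n}|\CF).
$$

\subsection{Measure-theoretic notions}
For $m\in\M(Y)$ and $\CP,\CQ\in\GP_Y$, we denote by $H_m(\CP)$ the Shannon entropy, and
$$
H_m(\CP|\CQ)=H_m(\CP\vee\CQ)-H_m(\CQ)=-\sum_{P\in\CP,\,Q\in\CQ}m(P\cap Q)\log\frac{m(P\cap Q)}{m(Q)}.
$$
The function $(a,b)\mapsto-a\log(a/b)$ is continuous and concave on $\{0\le a\le b\}$ (it is $0$ for $a=0$). Thus $H_m(\CP|\CQ)$ is a continuous concave function of the probability vector $(m(C))_{C\in\CP\vee\CQ}$. The entropy of a distribution with at most $N$ atoms is at most $\log N$, so $H_m(\CP|\CQ)\le H(\CP|\CQ)$.

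For $\nu\in\M(Y,G)$ one sets $h_\nu(\CP,G)=\lim_n\frac1{|F_n|}H_\nu(\CP^{F_n})$, $h_\nu(Y,G)=\sup_{\CP\in\GP_Y}h_\nu(\CP,G)$, and
$$
h_\nu(\CP,G|\CQ)=\lim_{n\to\infty}\frac1{|F_n|}H_\nu(\CP^{F_n}|\CQ^{F_n})=h_\nu(\CP\vee\CQ,G)-h_\nu(\CQ,G).
$$

\begin{definition}
An extension $\pi:Y\to X$ is \emph{principal} if, for all $\nu\in\M(Y,G)$,
$$
\inf_{\CR\in\GP_X}\ \sup_{\CP\in\GP_Y}h_\nu(\CP,G|\pi^{-1}\CR)=0.
$$
\end{definition}

We use this only through its consequence
\begin{equation}\label{princ}
\inf_{\CR\in\GP_X}h_\nu(\CP,G|\pi^{-1}\CR)=0\qquad(\nu\in\M(Y,G),\ \CP\in\GP_Y).
\end{equation}
As $h_\nu(\CP,G)\le h_{\pi\nu}(\CR,G)+h_\nu(\CP,G|\pi^{-1}\CR)$, it implies that $h_\nu(Y,G)=h_{\pi\nu}(X,G)$.

\subsection{Entropy structure}\label{ens}
Let $(X,G)$ have finite topological entropy. By a theorem of D.~Huczek \cite[Theorem 3.2]{H}, it has a principal extension $\pi:Y\to X$ with $Y$ zero-dimensional. Take clopen partitions $\CP_1\preceq\CP_2\preceq\cdots$ of $Y$ with diameters tending to zero, let $\CP_0=\{Y\}$, and put $h'_k(\nu)=h_\nu(\CP_k,G)$. These functions increase to $h_\nu(Y,G)$.

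\begin{definition}[\cite{BD,DZmem}]
An \emph{entropy structure} of $(X,G)$ is a nondecreasing, uniformly bounded sequence of functions $0=h_0\le h_1\le\cdots$ on $\M(X,G)$ with the following property. For any $\pi$ and $(\CP_k)$ as above, any $j$ and any $\eps>0$, there is $k$ such that
\begin{equation}\label{ue}
h_k(\pi\nu)>h'_j(\nu)-\eps\quad\text{and}\quad h'_k(\nu)>h_j(\pi\nu)-\eps\qquad(\nu\in\M(Y,G)).
\end{equation}
\end{definition}

Given an entropy structure, let
$$
\theta_k(\mu)=h_\mu(X,G)-h_k(\mu),\qquad u_1(\mu)=\lim_{k\to\infty}\tilde\theta_k(\mu),
$$
where $\tilde\theta_k$ is the least upper semicontinuous function above $\theta_k$. Both $(\theta_k)$ and $(\tilde\theta_k)$ are nonincreasing sequences.

\section{An invariant measure with large conditional entropy}

In this section $(Y,G)$ is an arbitrary system. We first record the case of Shearer's inequality \cite{CGFS} that we need. The proof is the usual one by the chain rule, commonly attributed to J.~Radhakrishnan (see \cite{Galvin}).

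\begin{lemma}\label{shearer}
If $\sigma\in\M(Y)$, $\CP\in\GP_Y$ and $E,F\in\GF_G$, then
$$
\sum_{g\in F}H_{g\sigma}(\CP^E)\ \ge\ |E|\,H_\sigma(\CP^F)-\log|\CP|\sum_{s\in E}|F\setminus sF|.
$$
\end{lemma}

\begin{proof}
Order $F$ linearly. Put $a(f)=H_\sigma\bigl(f^{-1}\CP\,\big|\,\CP^{\{f'\in F:f'<f\}}\bigr)$ for $f\in F$, and $a(f)=0$ for $f\in G\setminus F$. Then $0\le a\le\log|\CP|$. By the chain rule, and because dropping conditions does not decrease entropy,
$$
\sum_{f\in F}a(f)=H_\sigma(\CP^F),\qquad
\sum_{f\in D}a(f)\le H_\sigma(\CP^{D\cap F})\le H_\sigma(\CP^D)\quad(D\in\GF_G).
$$
Since $H_{g\sigma}(\CP^E)=H_\sigma(\CP^{Eg})$, we obtain
$$
\sum_{g\in F}H_{g\sigma}(\CP^E)\ge\sum_{s\in E}\sum_{g\in F}a(sg)
\ge\sum_{s\in E}\Bigl(H_\sigma(\CP^F)-|F\setminus sF|\log|\CP|\Bigr).\qedhere
$$
\end{proof}

In the next statement $Z$ carries no action.

\begin{prop}\label{key}
Let $\CP$ be a clopen partition of $Y$ and let $\rho$ be a continuous map from $Y$ to a compact metric space $(Z,d)$. Put
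$$
c=\inf_{\CW\in\GC^o_Z}h_G(\CP|\rho^{-1}\CW).
$$
Then there is $\nu\in\M(Y,G)$ such that $h_\nu(\CP,G|\rho^{-1}\CR)\ge c$ for all $\CR\in\GP_Z$.
\end{prop}

\begin{proof}
Let $\CW_n\in\GC^o_Z$ consist of sets of diameter at most $\frac1n$. After thinning out the F\o lner sequence we may assume, for each $n$, that some member $A_n$ of $(\rho^{-1}\CW_n)^{F_n}$ meets at least $\exp((c-\frac1n)|F_n|)$ atoms of $\CP^{F_n}$. Choose one point of $A_n$ in every atom that it meets, and let $\sigma_n$ be the uniform probability measure on the chosen points. Then
\begin{equation}\label{big}
H_{\sigma_n}(\CP^{F_n})\ge\bigl(c-\tfrac1n\bigr)|F_n|.
\end{equation}
Consider the following probability measures on the compact space $\M(Y)$:
$$
\Lambda_n=\frac1{|F_n|}\sum_{g\in F_n}\delta_{g\sigma_n}.
$$
Let $\Lambda$ be a weak-star accumulation point of $(\Lambda_n)$. It is $G$-invariant by the F\o lner property. Hence its barycenter $\nu$, given by $\nu(A)=\int m(A)\,d\Lambda(m)$, belongs to $\M(Y,G)$. We integrate two continuous functions against $\Lambda$.

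The first is $m\mapsto H_m(\CP^E)$, where $E\in\GF_G$; it is continuous because $\CP^E$ is clopen. By Lemma~\ref{shearer} and \eqref{big},
$$
\int H_m(\CP^E)\,d\Lambda_n(m)\ge\bigl(c-\tfrac1n\bigr)|E|-\log|\CP|\sum_{s\in E}\frac{|F_n\setminus sF_n|}{|F_n|},
$$
and therefore
\begin{equation}\label{lower}
\int H_m(\CP^E)\,d\Lambda(m)\ge c|E|.
\end{equation}

The second is $\Delta(m)=\iint d(\rho(y),\rho(y'))\,dm(y)\,dm(y')$. For $g\in F_n$ the measure $g\sigma_n$ is carried by $gA_n$, and $\rho(gA_n)$ lies in a member of $\CW_n$, so $\Delta(g\sigma_n)\le\frac1n$. Thus $\int\Delta\,d\Lambda=0$, which means that
\begin{equation}\label{fiber}
\text{$\Lambda$-almost every $m$ is carried by a single fiber of $\rho$.}
\end{equation}

Now let $\CR\in\GP_Z$ and $\CQ=\rho^{-1}\CR$. By \eqref{fiber} and the invariance of $\Lambda$, for almost every $m$ each of the measures $sm$, $s\in E$, is carried by one atom of $\CQ$. Such an $m$ is carried by one atom of $\CQ^E$, so $H_m(\CP^E|\CQ^E)=H_m(\CP^E)$. Jensen's inequality and \eqref{lower} give
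$$
H_\nu(\CP^E|\CQ^E)\ge\int H_m(\CP^E|\CQ^E)\,d\Lambda(m)=\int H_m(\CP^E)\,d\Lambda(m)\ge c|E|.
$$
Divide by $|E|$ and let $E$ run through the F\o lner sequence.
\end{proof}

\begin{remark}\label{rel}
Suppose that $\rho$ is a factor map onto $(X,G)$, with partition into fibers $\CF$. Then \eqref{fiber} gives $H_m(\CP^E)\le H(\CP^E|\CF)$ for almost every $m$, so \eqref{lower} yields $c\le\bar h_G(\CP|X)$. This will be used only for Theorem~\ref{ahe}.
\end{remark}

\section{Conditional variational principle for clopen partitions}

Applied to a map onto a finite set, Proposition~\ref{key} gives the first half of the theorem (compare \cite[Proposition 5.1]{DZtail}).

\begin{prop}\label{cvp}
For clopen partitions $\CP,\CQ$ of a system $(Y,G)$,
$$
h_G(\CP|\CQ)=\max_{\nu\in\M(Y,G)}h_\nu(\CP,G|\CQ).
$$
\end{prop}

\begin{proof}
The bound $H_\nu(\CP^F|\CQ^F)\le H(\CP^F|\CQ^F)$ shows that $h_\nu(\CP,G|\CQ)\le h_G(\CP|\CQ)$ for every $\nu$. For the converse let $Z=\CQ$, with the discrete metric, and let $\rho$ send each point to its atom. Every cover $\rho^{-1}\CW$ is refined by $\CQ$, so $c\ge h_G(\CP|\CQ)$. Apply Proposition~\ref{key} and take for $\CR$ the partition of $Z$ into points.
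\end{proof}

\section{Tail entropy of a principal extension}

Applied to the factor map itself, Proposition~\ref{key} gives the second half (compare \cite[Proposition 6.1]{DZtail}).

\begin{prop}\label{pres}
If $\pi:Y\to X$ is a principal extension and $Y$ is zero-dimensional, then $h^*(Y,G)=h^*(X,G)$.
\end{prop}

\begin{proof}
Any $\CV\in\GC^o_Y$ is refined by a clopen partition $\CP$. For this $\CP$ and $\rho=\pi$, Proposition~\ref{key} and \eqref{princ} force $c=0$. Hence
\begin{equation}\label{dense}
\inf_{\CU\in\GC^o_X}h_G(\CV|\pi^{-1}\CU)=0\qquad(\CV\in\GC^o_Y).
\end{equation}
For $\CU,\CW\in\GC^o_X$ and $\CV\in\GC^o_Y$, the relations \eqref{tri} and \eqref{lift} give
\begin{align}
h_G(\CV|\pi^{-1}\CW)&\le h_G(\CV|\pi^{-1}\CU)+h_G(X|\CW),\label{one}\\
h_G(X|\CU)&\le h_G(Y|\CV)+h_G(\CV|\pi^{-1}\CU).\label{two}
\end{align}
Take the infimum over $\CU$ in both lines and use \eqref{dense}. The first line, being valid for all $\CV$, shows that $h_G(Y|\pi^{-1}\CW)\le h_G(X|\CW)$, whence $h^*(Y,G)\le h^*(X,G)$. The second shows that $h^*(X,G)\le h_G(Y|\CV)$, whence $h^*(X,G)\le h^*(Y,G)$.
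\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We repeat each statement before proving it.

\begin{customthm}{\ref{tail}}
For every system $(X,G)$ of finite topological entropy, and every choice of its entropy structure,
$$
h^*(X,G)=\max_{\mu\in\M(X,G)}u_1(\mu)=\lim_{k\to\infty}\ \sup_{\mu\in\M(X,G)}\theta_k(\mu).
$$
\end{customthm}

\begin{proof}
Denote the last expression by $\Theta$; it equals $\inf_k\sup_\mu\theta_k(\mu)$. Let $\pi:Y\to X$, $\CP_k$ and $h'_k$ be as in Subsection~\ref{ens}, and put
$$
\theta'_k(\nu)=h_\nu(Y,G)-h'_k(\nu)=\sup_{j\ge k}h_\nu(\CP_j,G|\CP_k).
$$
Each open cover of $Y$ is refined by $\CP_k$ for all large $k$. So Propositions~\ref{pres} and~\ref{cvp} give
$$
h^*(X,G)=h^*(Y,G)=\inf_k\ \sup_{j\ge k}h_G(\CP_j|\CP_k)=\inf_k\ \sup_{\nu\in\M(Y,G)}\theta'_k(\nu).
$$
Since $h_\nu(Y,G)=h_{\pi\nu}(X,G)$, condition \eqref{ue} says that for any $j$ and $\eps>0$ there is $k$ with $\theta_k\circ\pi<\theta'_j+\eps$ and $\theta'_k<\theta_j\circ\pi+\eps$. Moreover, $\pi$ maps $\M(Y,G)$ onto $\M(X,G)$: lift an invariant measure to any measure on $Y$, average it over the sets $F_n$, and take an accumulation point. Consequently $\inf_k\sup_\nu\theta'_k(\nu)=\Theta$, that is, $h^*(X,G)=\Theta$.

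Finally, $u_1\le\tilde\theta_k\le\sup\theta_k$ for every $k$, so $u_1\le\Theta$. The sets $\{\tilde\theta_k\ge\Theta\}$ are compact and nested. They are nonempty, because $\tilde\theta_k$ attains its maximum, which is $\sup\theta_k\ge\Theta$. At any point $\mu$ of their intersection we have $u_1(\mu)=\Theta$.
\end{proof}

\begin{customthm}{\ref{ahe}}
For a system $(X,G)$, each of the following properties implies the others:
\begin{enumerate}
\item $h^*(X,G)=0$;
\item the entropy is finite and the entropy structure converges uniformly;
\item there is a principal quasi-symbolic extension;
\item there are quasi-symbolic extensions of arbitrarily small topological relative entropy.
\end{enumerate}
When $G$ is residually finite or has the comparison property, one may write ``symbolic'' for ``quasi-symbolic''.
\end{customthm}

\begin{proof}
$(1)\Rightarrow(2)$. By \eqref{tri}, $\htop(X,G)\le h_G(X|\CW)+\log|\CW|$ for every $\CW\in\GC^o_X$. Thus the entropy is finite, and Theorem~\ref{tail} gives $\sup\theta_k\to0$.

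$(2)\Rightarrow(3)$. This implication is contained in \cite[Theorem 5.6]{DZmem}. For the two named classes of groups, the principal extension can be chosen symbolic by \cite[Theorems 7.10 and 7.11]{DZmem}. The remaining steps apply equally to symbolic extensions.

$(3)\Rightarrow(4)$. Let $\pi:Y\to X$ be the extension in (3); the space $Y$ is zero-dimensional. Every fiber of $\pi$ lies in a member of $(\pi^{-1}\CU)^F$, so $\bar h_G(\CV|X)\le h_G(\CV|\pi^{-1}\CU)$ for all $\CU\in\GC^o_X$ and $\CV\in\GC^o_Y$. By \eqref{dense}, $\bar h_G(Y|X)=0$.

$(4)\Rightarrow(1)$. Let $\pi:Y\to X$ be an extension with $Y\subset S\times T$, where $S$ is a subshift and $T$ is a zero-dimensional system of entropy zero. Let $\CP$ be the one-symbol partition of $S$, lifted to $Y$. Each open cover of $Y$ is refined by some $\CP^K\vee\CT$, where $K\in\GF_G$ and $\CT$ is a clopen partition lifted from $T$. Since
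$$
H\bigl((\CP^K\vee\CT)^{F_n}\big|\CP^{F_n}\bigr)\le|KF_n\setminus F_n|\log|\CP|+H(\CT^{F_n}|\{Y\})=o(|F_n|),
$$
we have $h_G(Y|\CP)=0$. Inequality \eqref{two} holds for every factor map. With $\CV=\CP$, and together with Remark~\ref{rel}, it gives
$$
h^*(X,G)\le\inf_{\CU\in\GC^o_X}h_G(\CP|\pi^{-1}\CU)\le\bar h_G(Y|X).
$$
By (4), the right hand side can be made arbitrarily small.
\end{proof}

\section{Final comments}

The discussion of the gap in \cite{Zhou} given in \cite[Section 8]{DZtail} leaves open whether the function $F\mapsto H_\sigma(\CP^F|\CQ^F)$, which is not strongly subadditive, satisfies Shearer's inequality. We did not need this, but it is true for every $\sigma\in\M(Y)$. Suppose that $F=\bigcup_iE_i$ and that each element of $F$ belongs to at least $k$ of the finitely many sets $E_i$. Define $a(f)$ as in Lemma~\ref{shearer}, with $\CQ^F$ joined to every condition. Then
$$
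kH_\sigma(\CP^F|\CQ^F)\le\sum_i\sum_{f\in E_i}a(f)\le\sum_iH_\sigma(\CP^{E_i}|\CQ^F)\le\sum_iH_\sigma(\CP^{E_i}|\CQ^{E_i}).
$$
This is the well-known form of Shearer's inequality with a fixed condition (see \cite[Lemma 2.15]{Galvin}), followed by a weakening of that condition.

In a recent preprint, E.~Glasner and C.~Liu \cite{GL} prove that every countably infinite amenable group has the comparison property. With their result, which is not used above, the symbolic version of Theorem~\ref{ahe} applies to all such groups.

\end{document}
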